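\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_2}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Burgess bounds for short character sums in families of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

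\begin{abstract}
We show that an admissible form in $n\ge2$ variables, after almost any linear change of variables modulo a prime $q$, has character sums with a power saving on every box of side at least $q^{\kappa}$. Here $\kappa>0$, the degree of the form and the position of the box are arbitrary. For a fixed form in two or three variables, we reach the Burgess exponent $1/4$ on every box for almost all characters. These results answer a question of Pierce and Xu outside a sparse exceptional set; the question for an individual form and character remains open. The main tool is a moment bound, with the optimal exponent, for character sums over an arbitrary algebraic family of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a non-principal character modulo a prime $q$. Burgess \cite{Bur57,Bur62} proved that $\chi$ has cancellation on every interval of length $q^{1/4+\kappa}$, for any $\kappa>0$. The analogous sums in $n$ dimensions are
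\[
S_\chi(F;\Nbf,\Hbf)=\sum_{\substack{x\in\Z^n\\ N_i<x_i\le N_i+H_i}}\chi(F(x)),
\]
where $F\in\F_q[x_1,\dots,x_n]$ is a form of degree $D$, $\Nbf\in\Z^n$ and $\Hbf\in\Z_{\ge1}^n$. The trivial bound is $\|\Hbf\|=H_1\cdots H_n$. Write $H_{\min}=\min_iH_i$. Pierce and Xu \cite{PX20} obtained a power saving for all admissible forms, uniformly in $\Nbf$, once $H_{\min}\ge q^{\beta_n+\kappa}$, where
\[
\beta_n=\frac12-\frac1{2(n+1)}.
\]
They asked whether $\beta_n$ can be replaced by $1/4$.

We prove a density theorem for this problem. It says that treating all members of an $s$-dimensional family of forms at once costs a factor $q^{s/2}$ in the Burgess method, although the family has about $q^s$ members. As a result, every admissible form can be put in coordinates in which cancellation holds on all boxes of side $q^\kappa$, and almost any choice of coordinates will do.

\subsection{Statement of the main theorems}

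A polynomial is \emph{$\Delta$-free} if each of its irreducible factors has multiplicity less than $\Delta$. It is \emph{nondegenerate} if no change of variables in $\mathrm{GL}_n(\F_q)$ makes it independent of one of the variables. The following condition is taken from \cite{PX20}.

\begin{condition}
A form $F$ is \emph{$(\Delta,q)$-admissible} if $F=G^\Delta h$ over $\F_q$, with $h$ both $\Delta$-free and nondegenerate.
\end{condition}

We call a pair $(F,\chi)$ \emph{$(\beta,\delta)$-exceptional} if there is at least one box with
\[
H_{\min}\ge q^\beta\qquad\text{and}\qquad |S_\chi(F;\Nbf,\Hbf)|>\|\Hbf\|q^{-\delta}.
\]
This property is unchanged when $F$ is multiplied by a nonzero scalar.

\begin{thm}\label{thm_orbit}
Let $n\ge2$ and $0<\kappa\le1/2$. There is $\delta=\delta(n,\kappa)>0$ with the following property. Let $\chi$ have order $\Delta\ge2$ modulo a prime $q$, and let $F$ be a $(\Delta,q)$-admissible form of degree $D$ in $n$ variables. Then for all $g\in\mathrm{GL}_n(\F_q)$ outside a set of density $O_{n,D,\Delta,\kappa}(q^{-(n-2)/2-n\kappa})$,
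\begin{equation}\label{main_bound}
|S_\chi(F\circ g;\Nbf,\Hbf)|\le\|\Hbf\|q^{-\delta}\qquad\text{for all $\Nbf$ and all $\Hbf$ with $H_{\min}\ge q^\kappa$.}
\end{equation}
Outside a set of density $O_{n,D,\kappa}(q^{-(n-3)/2-n\kappa})$, the bound \eqref{main_bound} holds simultaneously for all non-principal $\chi$ such that $F$ is $(\ord\chi,q)$-admissible.
\end{thm}

In the second theorem the polynomial is fixed and the character varies.

\begin{thm}\label{thm_char}
Let $n\ge1$, $0<\beta\le1/2$ and $\ep>0$. There is $\delta=\delta(n,\beta,\ep)>0$ with the following property. Let $F\in\F_q[x_1,\dots,x_n]$ be a nondegenerate polynomial of degree $D$. The number of characters $\chi$ for which $(F,\chi)$ is $(\beta,\delta)$-exceptional is
\[
\ll_{n,D,\beta,\ep}\begin{cases} q^{(n+1)/2-(n+1)\beta+\ep}&\text{if $F$ is a form,}\\ q^{(n+1)/2-n\beta+\ep}&\text{in general.}\end{cases}
\]
\end{thm}

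For forms, almost all characters therefore have cancellation on every box as soon as $\beta>1/2-1/(n+1)$. This threshold is $1/6$ for binary forms and $1/4$ for ternary forms.

To state the density theorem, say that a closed subvariety of a projective space over a finite field $k$ has \emph{complexity at most $C$} if it is the zero set of at most $C$ forms over $k$ of degree at most $C$. It need not be irreducible.

\begin{thm}\label{thm_family}
Let $n\ge2$, $s\ge0$, $0<\beta\le1/2$ and $\ep>0$. There is $\delta=\delta(n,s,\beta,\ep)>0$ with the following property. Let $Z$ be a closed subvariety, of dimension at most $s$ and complexity at most $C$, of the projective space of forms of degree $D$ in $n$ variables over $\F_q$.
\begin{enumerate}
\item[(a)] Fix $\chi$ of order $\Delta\ge2$. The number of nondegenerate $\Delta$-free $F\in Z(\F_q)$ for which $(F,\chi)$ is $(\beta,\delta)$-exceptional is
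\[ \ll q^{(s+n)/2-(n+1)\beta+\ep}. \]
\item[(b)] The number of $(\beta,\delta)$-exceptional pairs $(F,\chi)$, with $\chi$ non-principal and with $F\in Z(\F_q)$ nondegenerate and $(\ord\chi)$-free, is
\[ \ll q^{(s+n+1)/2-(n+1)\beta+\ep}. \]
\end{enumerate}
The implied constants depend only on $n,s,D,C,\beta,\ep$, and in \textup{(a)} on $\Delta$.
\end{thm}

\subsection{The strength of Theorem \ref{thm_family}: quantifications}

When $s=0$ and $\beta>\beta_n$, the bound in (a) tends to zero for small $\ep$, and we recover the threshold of \cite{PX20}. Each parameter of the family lowers this threshold by $1/(2(n+1))$.

\begin{cor}\label{cor_threshold}
In Theorem \ref{thm_family}\textup{(a)}, suppose that $Z(\F_q)$ contains $\gg q^s$ nondegenerate $\Delta$-free forms, and that
\[ \beta>\frac{n-s}{2(n+1)}. \]
Then there is $\delta>0$ such that the proportion of these forms for which $(F,\chi)$ is $(\beta,\delta)$-exceptional is $O(q^{-\delta})$.
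\end{cor}

Thus $s\ge(n-1)/2$ gives the exponent $1/4$, and $s\ge n$ gives every positive exponent. For the diagonal forms $a_1x_1^D+\dots+a_nx_n^D$ with $D\ge2$ we have $s=n-1$, and the threshold is $1/(2(n+1))$. None of these thresholds depends on the degree.

We do not show that the exceptional sets are empty. For a prescribed form, in prescribed coordinates and with a prescribed character, our theorems do not improve on $\beta_n$. In that form the question of Pierce and Xu remains open.

\subsection{Overview of previous literature}

The exponent $1/4$ is known for binary quadratic forms by work of Chang \cite{Cha09} and Heath-Brown \cite{HB16}. Bourgain and Chang \cite{BC10} obtained it for products of $n$ independent linear forms, and Chu \cite{Chu25} extended this to forms that split in the same way over $\overline\F_q$. More recently, Chu \cite{Chu26} reached side length $q^{1/(D-1)+\kappa}$ for polynomials whose leading form has a singular locus of codimension at least $2^{D-2}(D-1)^2(D+1)$. These results concern individual polynomials, but in each of them the degree is at most the number of variables. In Theorem \ref{thm_orbit} the degree is arbitrary, while the average runs over only $n^2$ parameters.

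The difficulty in our theorems lies in the uniformity in $\Nbf$. For one box, cancellation for most forms in an orbit follows from a second moment. Here the exceptional set must serve all $q^n$ positions of the box.

Our stratification follows the method of Xu \cite{Xu20}, who bounded the dimensions of exceptional strata by computing moments over extension fields. The underlying stratification principle goes back to Katz and Laumon \cite{KL85} and Fouvry and Katz \cite{FK01}. Fouvry, Kowalski, Michel and Sawin \cite{FKMS25} have also adapted Xu's method, to bilinear forms. Xu sums over the translates of a fixed function, and Chu \cite{Chu26} completes a sum over the linear space of polynomials in one variable. The new point here is that the sum may run over any variety of polynomials, and over the character as well.

\subsection{Outline of the paper}

In \S\ref{sec_method} we state the moment bound on which everything rests. In \S\ref{sec_prelim} we collect preliminary lemmas, and in \S\ref{sec_strat} we prove the moment bound. The Burgess argument occupies \S\ref{sec_burgess} and \S\ref{sec_conclude}. The appendix shows that the exponent in the moment bound is optimal.

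\subsection{Notation}

In Theorem \ref{thm_moment}, \S\ref{sec_strat} and the appendix, $k$ is a finite field of order $q$, and $q$ may be a prime power. Elsewhere $q$ is prime. We write $k_\nu$ for the extension of $k$ of degree $\nu$, and $Q=q^\nu$. Characters vanish at $0$.

Let $\Pcal$ be the projective space of nonzero polynomials of degree at most $D$ in $n$ variables. Let $\Ucal_\Delta\subset\Pcal$ consist of the $\Delta$-free polynomials of degree exactly $D$. This is an open subscheme defined over $\Z$: its complement is the union of the polynomials of lower degree and the images of the proper maps $(G,h)\mapsto G^\Delta h$, where $\deg G\le e$, $\deg h\le D-e\Delta$ and $1\le e\le D/\Delta$. Note that $\Ucal_{D+1}$ consists of all polynomials of degree $D$.

\section{Method of proof: an overview}\label{sec_method}

For a set $B\subset k^n$ and $f\in\Pcal(k)$, put
\[
\Acal_B(f,\chi)=\frac1{|B|}\Big|\sum_{t\in B}\chi(f(t))\Big|.
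\]

\begin{thm}\label{thm_moment}
Let $n,D,C,s,\ell\ge1$ be integers, and put $r=\ell(s+1)$. Let $Y\subset\Pcal$ be a closed subvariety over $k$ of dimension at most $s$ and complexity at most $C$. Let $B=B_1\times\dots\times B_n\subset k^n$, with $|B_i|\ge q^{1/(2\ell)}$ for each $i$. If the characteristic of $k$ is sufficiently large, the following hold.
\begin{enumerate}
\item[(a)] For $\chi$ of order $\Delta\ge2$,
\[ \sum_{f\in(Y\cap\,\Ucal_\Delta)(k)}\Acal_B(f,\chi)^{2r}\ll q^{s/2}. \]
\item[(b)] With $E=D!$,
\[ \sum_{\chi^E\ne1}\ \sum_{f\in(Y\cap\,\Ucal_{D+1})(k)}\Acal_B(f,\chi)^{2r}\ll q^{(s+1)/2}. \]
\end{enumerate}
The lower bound on the characteristic and the implied constants depend only on $n,D,C,s,\ell$, and in \textup{(a)} on $\Delta$.
\end{thm}

Thus at most about $q^{s/2}$ polynomials on an $s$-dimensional variety have a large sum over $B$. We apply this to the variety of all translates $F(m+\cdot)$ of all $F\in Z$, with $B$ a very small cube. Its dimension is at most $\dim Z+n$. Burgess's amplification shows that one bad box of side $H$ for $F$ produces about $H^{n+1}$ translates of $F$ with a large sum over $B$. Comparing the two counts gives Theorem \ref{thm_family}. Theorem \ref{thm_orbit} follows because the orbit of a nondegenerate form has dimension at least $2n-2\ge n$.

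To prove Theorem \ref{thm_moment} we need square-root cancellation in complete sums over $Y$, about whose geometry we assume nothing. Xu's method reduces this to counting tuples $(f_1,\dots,f_{2\ell})\in Y^{2\ell}$ in which every irreducible factor of each $f_j$ divides another $f_{j'}$. Such tuples need not split into equal pairs. Nevertheless, Shearer's inequality shows that their number is $O(|Y(k)|^\ell)$, just as if they did.

\section{Preliminaries}\label{sec_prelim}

\subsection{Counting points}

By the degree of a variety we mean the sum of the degrees of its geometrically irreducible components. We use the following form of the Schwartz--Zippel bound; see \cite{Xu20} and \cite[\S2]{PX20}.

\begin{lemma}\label{lemma_SZ}
Let $X\subset\Abb^M$ be a closed subvariety of codimension at least $c$ and degree $U$. If $W_1,\dots,W_M$ are finite sets of field elements, each of size at least $T\ge1$, then $X$ contains at most $UT^{-c}\prod_i|W_i|$ points of $\prod_iW_i$.
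\end{lemma}

By B\'ezout's inequality, a variety of bounded complexity has bounded degree. Hence $|Y(k_\nu)|\ll Q^{\dim Y}$. We also use the standard fact that the closure of the image of such a variety under a polynomial map of bounded degree has bounded complexity. Indeed, its degree is bounded, and a variety is cut out by equations of degree at most its own degree; see \cite{Hei83}.

\begin{lemma}[Shearer's inequality \cite{CGFS86}]\label{lemma_shearer}
Let $\mathcal L$ be a finite set of $c$-tuples. Let $I_1,\dots,I_u\subset\{1,\dots,c\}$ be such that each index lies in at least two of the $I_j$. If $\mathcal L_j$ is the projection of $\mathcal L$ to the coordinates in $I_j$, then $|\mathcal L|^2\le\prod_j|\mathcal L_j|$.
\end{lemma}

\subsection{Nondegenerate polynomials}

\begin{lemma}\label{lemma_translate}
Let $F\in\F_q[x_1,\dots,x_n]$ be nondegenerate, of degree $D<q$. Then its $n$ partial derivatives are linearly independent, and its translates $F(m+\cdot)$, for $m\in\F_q^n$, are pairwise non-proportional.
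\end{lemma}

\begin{proof}
Suppose that the directional derivative $\partial_vF$ vanishes for some $v\ne0$. In coordinates with $v=(1,0,\dots,0)$, the polynomial $F$ does not involve $x_1$, since $D<q$. This contradicts nondegeneracy.

If $F(m+x)=cF(m'+x)$, the terms of top degree give $c=1$. Put $v=m-m'$. Then $F(x+\lambda v)-F(x)$ vanishes for every $\lambda\in\F_q$ and has degree less than $q$ in $\lambda$, so it vanishes identically. Thus $\partial_vF=0$, and $v=0$.
\end{proof}

\begin{lemma}\label{lemma_orbit}
Let $F$ be a nondegenerate form of degree $D<q$, and let $Z$ be the closure of its $\mathrm{GL}_n$-orbit in the projective space of forms. Then $Z$ has complexity $O_{n,D}(1)$, and its dimension $s$ satisfies $2n-2\le s\le n^2-1$. Each point of $Z(\F_q)$ is the class of $F\circ g$ for $O_{n,D}(q^{n^2-s})$ elements $g\in\mathrm{GL}_n(\F_q)$.
\end{lemma}

\begin{proof}
The variety $Z$ is the closure of the image of a map of bounded degree, so its complexity is bounded. The stabilizer of the class of $F$ contains the scalars, has dimension $n^2-s$, and has bounded degree. This gives the upper bound for $s$ and the last assertion.

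The differential of $g\mapsto F\circ g$ at the identity has image spanned by the forms $x_i\partial_jF$. Fix a monomial order with $x_1<\dots<x_n$. By Lemma \ref{lemma_translate}, the span of the $\partial_jF$ contains forms with $n$ distinct leading monomials $\mu_1<\dots<\mu_n$. The image therefore contains forms with the $2n-1$ distinct leading monomials
\[ x_1\mu_1<\dots<x_1\mu_n<x_2\mu_n<\dots<x_n\mu_n. \]
The orbit of $F$ in the affine space of forms is smooth, and its tangent space at $F$ contains this image. Hence it has dimension at least $2n-1$, and $s\ge2n-2$.
\end{proof}

\subsection{A consequence of the Weil bound}

\begin{lemma}\label{lemma_weil}
Let $P_1,\dots,P_c\in k_\nu[x_1,\dots,x_n]$ be irreducible and pairwise non-proportional. Suppose that their product $P$ has degree $d<\operatorname{char}k$. If $\eta_1,\dots,\eta_c$ are characters of $k_\nu^\times$, not all trivial, then
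\[ \sum_{t\in k_\nu^n}\prod_{i=1}^c\eta_i(P_i(t))\ll_{n,d}Q^{n-1/2}. \]
\end{lemma}

\begin{proof}
Since $Q>d$, a linear change of variables makes the coefficient of $x_1^d$ in $P$ nonzero. Then each $P_i$ has positive degree and constant leading coefficient in $x_1$. Over $k_\nu(x_2,\dots,x_n)$ the $P_i$ are irreducible and coprime by Gauss's lemma, and they are separable since $d<\operatorname{char}k$. So the discriminant of $P$ with respect to $x_1$ is nonzero. The lines parallel to the $x_1$-axis on which it vanishes contribute $O(Q^{n-1})$.

On every other such line the $P_i$ are squarefree, non-constant and pairwise coprime. Write $\eta_i=\eta^{a_i}$, where $\eta$ has order $Q-1$ and $1\le a_i\le Q-1$. Some $a_i$ is less than $Q-1$, so the restriction of $\prod_iP_i^{a_i}$ is not a constant multiple of a $(Q-1)$-th power. It has $d$ distinct roots. Weil's bound \cite[Theorem 11.23]{IK04} shows that the line contributes at most $dQ^{1/2}$.
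\end{proof}

\section{The stratification of complete character sums}\label{sec_strat}

In this section we prove both parts of Theorem \ref{thm_moment} together. For each $\nu\ge1$ we define a set $\Omega_\nu$ of pairs $(\psi,f)$.
\begin{itemize}
\item In case (a), $\psi=\chi\circ N_{k_\nu/k}$ and $f\in(Y\cap\Ucal_\Delta)(k_\nu)$. We put $\sigma=s$.
\item In case (b), $\psi$ is any character of $k_\nu^\times$ with $\psi^E\ne1$, and $f\in(Y\cap\Ucal_{D+1})(k_\nu)$. We put $\sigma=s+1$.
\end{itemize}
In both cases $|\Omega_\nu|\ll Q^\sigma$ and $r\ge\ell\sigma$. Moreover, for $(\psi,f)\in\Omega_\nu$,
\begin{equation}\label{ramified}
\psi^{e}\ne1\quad\text{whenever $e$ is the multiplicity of an irreducible factor of $f$.}
\end{equation}
Let $M=2nr$. For $\tbf=(t_1,\dots,t_{2r})\in(k_\nu^n)^{2r}=k_\nu^M$, define the complete sum
\[
\Ccal_\nu(\tbf)=\sum_{(\psi,f)\in\Omega_\nu}\ \prod_{i=1}^r\psi(f(t_i))\overline\psi(f(t_{r+i})).
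\]
Each term is independent of the scaling of $f$. The sum to be estimated in Theorem \ref{thm_moment} equals
\begin{equation}\label{expand}
|B|^{-2r}\sum_{\tbf\in B^{2r}}\Ccal_1(\tbf).
\end{equation}

\subsection{Moments over extension fields}

\begin{prop}\label{prop_moment}
If $\operatorname{char}k>2\ell D$, then for all $\nu\ge1$,
\[ \sum_{\tbf\in k_\nu^M}|\Ccal_\nu(\tbf)|^{2\ell}\ll Q^{M+\ell\sigma}. \]
\end{prop}

\begin{proof}
Fix a representative polynomial for each point of $Y(k_\nu)$. Put $\epsilon_j=1$ for $j\le\ell$ and $\epsilon_j=-1$ for $j>\ell$. Expanding the power and summing over each $t_i$ separately, we find that
\begin{equation}\label{duality}
\sum_{\tbf\in k_\nu^M}|\Ccal_\nu(\tbf)|^{2\ell}=\sum_{(\psi_j,f_j)_j\in\Omega_\nu^{2\ell}}\Big|\sum_{t\in k_\nu^n}\prod_{j=1}^{2\ell}\psi_j^{\epsilon_j}(f_j(t))\Big|^{2r}.
\end{equation}
Given a tuple $(\psi_j,f_j)_j$, list the distinct irreducible factors of $f_1\cdots f_{2\ell}$ over $k_\nu$, up to scalars, as $P_1,\dots,P_c$. Let $e_{ij}$ be the multiplicity of $P_i$ in $f_j$. Call the tuple \emph{diagonal} if
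\begin{equation}\label{diagonal}
\prod_{j=1}^{2\ell}\psi_j^{\epsilon_je_{ij}}=1\qquad(1\le i\le c).
\end{equation}
By Lemma \ref{lemma_weil}, the non-diagonal tuples contribute $\ll Q^{2\ell\sigma+M-r}\le Q^{M+\ell\sigma}$ to \eqref{duality}. A diagonal tuple contributes at most $Q^M$. It remains to show that there are $O(Q^{\ell\sigma})$ diagonal tuples.

Since $c\le2\ell D$ and $0\le e_{ij}\le D$, there are $O(1)$ possible matrices $(e_{ij})$. Fix one that arises from a diagonal tuple, and let $\rho$ be its rank over $\mathbb Q$. Every row is nonzero. By \eqref{ramified} and \eqref{diagonal}, every row then has at least two nonzero entries.

Let $\mathcal L$ be the set of tuples $(P_1,\dots,P_c)$ of distinct irreducible polynomials, up to scalars, with $\prod_iP_i^{e_{ij}}\in Y(k_\nu)$ for all $j$. Such a tuple determines $f_1,\dots,f_{2\ell}$. Put $I_j=\{i:e_{ij}>0\}$. By unique factorization, the projection of $\mathcal L$ to the coordinates in $I_j$ has at most $D!\,|Y(k_\nu)|\ll Q^s$ elements. Each $i$ lies in at least two of the sets $I_j$, so Lemma \ref{lemma_shearer} gives
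\[ |\mathcal L|\ll Q^{\ell s}. \]
This completes case (a), in which the characters are fixed.

In case (b) we must also count the characters. Choose a $\rho\times\rho$ minor of $(e_{ij})$ with determinant $d\ne0$. Once the $2\ell-\rho$ characters outside its columns are chosen, \eqref{diagonal} determines the $d$-th power of each remaining character. The character group is cyclic and $d=O(1)$, so there are $O(Q^{2\ell-\rho})$ choices in all. The $\rho$ columns of the minor span the column space, so the corresponding sets $I_j$ cover $\{1,\dots,c\}$. Hence we also have $|\mathcal L|\ll Q^{\rho s}$. The number of diagonal tuples with the given matrix is therefore
\[ \ll Q^{s\min(\rho,\ell)+2\ell-\rho}. \]
Since $s\ge1$, the exponent is largest at $\rho=\ell$, where it equals $\ell(s+1)=\ell\sigma$.
\end{proof}

\subsection{From moments to strata}

The next step is the principle used in \cite{Xu20}. We give the proof in our setting.

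\begin{prop}\label{prop_strata}
There is $C_1=O(1)$ such that the following holds if $\operatorname{char}k$ is sufficiently large. For each integer $j\ge1$, the set
\[ \{\tbf\in k^M:\ |\Ccal_1(\tbf)|>C_1q^{(\sigma+j-1)/2}\} \]
lies in a closed subvariety of $\Abb^M$ of codimension at least $j\ell$ and degree at most $C_1$. In particular, it is empty if $j\ell>M$.
\end{prop}

\begin{proof}
We use \'etale cohomology with coefficients in $\Ql$, which we identify with $\mathbb C$. For constructibility, base change and the trace formula, see \cite{SGA}.

\emph{Step 1: a universal complex.} Let $\Sbb$ be the affine space that parametrizes $C$ forms on $\Pcal$ of each degree up to $C$. We take it over $\Z[1/(2\Delta),\zeta_\Delta]$ in case (a), and over $\Z[1/2]$ in case (b). Let $\mathcal V$ be the scheme of triples $(y,\tbf,f)$ in which $y\in\Sbb$, $\tbf\in\Abb^M$, the polynomial $f$ satisfies the equations $y$ and lies in $\Ucal_\Delta$ (respectively $\Ucal_{D+1}$), and all $f(t_i)$ are nonzero. The function
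\[ R=\prod_{i=1}^rf(t_i)/f(t_{r+i}) \]
is a unit on $\mathcal V$.

In case (a), let $K$ be the direct image with compact supports, on $\Sbb\times\Abb^M$, of a Kummer sheaf of order $\Delta$ attached to $R$. In case (b), orthogonality of characters gives
\[
\Ccal_\nu(\tbf)=\#\{(f,z):R=1\}-\#\{(f,z):z^E=R\},
\]
where $z\in k_\nu^\times$ and $f$ runs over the $k_\nu$-points of the appropriate fibre of $\mathcal V$. Here we let $K=K'\oplus K''[1]$, where $K'$ and $K''$ are the direct images with compact supports of the constant sheaf on these two closed subschemes of $\mathcal V\times\mathbb G_m$.

In either case $K$ depends only on the fixed parameters. There is a point $y\in\Sbb(k)$ such that the restriction of $K$ to $\{y\}\times\Abb^M$ has trace function $\Ccal_\nu$ over each $k_\nu$. In case (a), this requires choosing the image of $\zeta_\Delta$ in $k$ according to $\chi$.

\emph{Step 2: strata of bounded degree.} By constructibility, $\Sbb\times\Abb^M$ has a finite partition into locally closed subschemes on which all cohomology sheaves of $K$ are lisse. The sum of their ranks is $O(1)$. By generic smoothness in characteristic zero and Noetherian induction, we may invert finitely many primes and refine the partition so that each piece is smooth over a locally closed subscheme of $\Sbb$. Now take the fibres over $y$, and then their connected components. This partitions $\Abb^M_k$ into smooth connected varieties $X$. By B\'ezout's inequality their closures have total degree $O(1)$.

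\emph{Step 3: weights.} Fix such an $X$ having a $k$-point. It is then geometrically irreducible, of dimension $d$, say. By \cite[Th\'eor\`emes 3.3.1 and 3.4.1]{Del80}, each cohomology sheaf of $K$ on $X$ has a filtration whose quotients are lisse and pointwise pure of integer weight. Taking irreducible constituents and collecting terms, we obtain
\[ \Ccal_\nu=\sum_\pi n_\pi\tau_{\pi,\nu}\qquad\text{on }X(k_\nu). \]
Here the $\pi$ are pairwise non-isomorphic irreducible lisse pure sheaves on $X$, with trace functions $\tau_{\pi,\nu}$. The $n_\pi$ are nonzero integers, and $\sum_\pi|n_\pi|\operatorname{rank}\pi\le C_1$. If the sum is empty, then $\Ccal_1$ vanishes on $X(k)$. Otherwise let $w$ be the largest weight that occurs, so that
\begin{equation}\label{weight_bound}
|\Ccal_1(\tbf)|\le C_1q^{w/2}\qquad(\tbf\in X(k)).
\end{equation}

For $\pi,\pi'$ of weight $w$, let $V_{\pi,\pi'}$ be the space of geometric coinvariants of $\pi\otimes\pi'^\vee$. The trace formula and Deligne's bound give, as $\nu\to\infty$,
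\begin{equation}\label{second_moment}
Q^{-d-w}\sum_{\tbf\in X(k_\nu)}|\Ccal_\nu(\tbf)|^2=\sum_{\pi,\pi'\text{ of weight }w}n_\pi n_{\pi'}\operatorname{tr}(\mathrm{Frob}^\nu\mid V_{\pi,\pi'})+o(1).
\end{equation}
The eigenvalues of Frobenius on $V_{\pi,\pi'}$ have absolute value $1$. The eigenvalue $1$ occurs exactly when the arithmetic coinvariants are nonzero, that is, when $\pi\cong\pi'$. The Ces\`aro mean over $\nu$ of the right side of \eqref{second_moment} is therefore at least $1$.

Since $|X(k_\nu)|\sim Q^d$, H\"older's inequality now shows that
\[ \sum_{\tbf\in X(k_\nu)}|\Ccal_\nu(\tbf)|^{2\ell}\ge\tfrac12Q^{d+\ell w} \]
for infinitely many $\nu$. By Proposition \ref{prop_moment}, $d\le M-\ell(w-\sigma)$.

Finally, suppose that $|\Ccal_1(\tbf)|>C_1q^{(\sigma+j-1)/2}$. By \eqref{weight_bound}, the stratum containing $\tbf$ has $w\ge\sigma+j$, and hence codimension at least $j\ell$. The union of the closures of these strata is the required subvariety.
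\end{proof}

\subsection{Proof of Theorem \ref{thm_moment}}

The set $B^{2r}$ is a product of $M$ sets, each of size at least $q^{1/(2\ell)}$. By Proposition \ref{prop_strata} and Lemma \ref{lemma_SZ}, the proportion of $\tbf\in B^{2r}$ with
\[ C_1q^{(\sigma+j-1)/2}<|\Ccal_1(\tbf)|\le C_1q^{(\sigma+j)/2} \]
is $O(q^{-j/2})$ for $1\le j\le M$, and is zero for $j>M$. Each of these ranges contributes $O(q^{\sigma/2})$ to \eqref{expand}. So do the $\tbf$ with $|\Ccal_1(\tbf)|\le C_1q^{\sigma/2}$. \qed

\section{Initiation of the Burgess argument}\label{sec_burgess}

From now on $q$ is prime. We use the classical shift by a product, as in \cite[\S12.4]{IK04}. The resulting gain of $H^{n+1}$ for forms is the one found in \cite{PX20}.

\begin{lemma}\label{lemma_burgess}
Let $0<\beta\le1/2$ and $0<\delta\le\eta\le\beta/4$. Put $T=\lceil q^\eta\rceil$ and $B=\{1,\dots,T\}^n$. Suppose that $q$ is large in terms of $n$ and $\beta$, and that $(F,\chi)$ is $(\beta,\delta)$-exceptional. Then the number of $m\in\F_q^n$ with
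\begin{equation}\label{large}
\Acal_B(F(m+\cdot),\chi)\ge\tfrac18q^{-\delta}
\end{equation}
is $\gg_n q^{n\beta-(n+1)\delta}$. If $F$ is a form, this number is $\gg_nq^{(n+1)\beta-\eta-(n+4)\delta}/\log q$.
\end{lemma}

\begin{proof}
Put
\[ L=\Big\lfloor\frac{q^{\beta-\delta}}{2n}\Big\rfloor,\qquad A=\Big\lfloor\frac{Lq^{-\delta}}{8nT}\Big\rfloor. \]
Then $L\gg q^{\beta-\delta}$, $A\gg q^{\beta-\eta-2\delta}$, $1\le A\le L$ and $2AL<q$.

Take a box witnessing that $(F,\chi)$ is exceptional. It contains disjoint cubes of side $L$ which omit a proportion at most $nLq^{-\beta}\le\frac12q^{-\delta}$ of its points. On one of these cubes, say $\mathcal I$, we therefore have
\[ \Big|\sum_{x\in\mathcal I}\chi(F(x))\Big|\ge\tfrac12q^{-\delta}L^n. \]
For $1\le a\le A$ and $t\in B$, replacing $x$ by $x+at$ changes this sum by at most $2nATL^{n-1}\le\frac14q^{-\delta}L^n$. Averaging over $t$, we see that for each $a$ there are at least $\frac18q^{-\delta}L^n$ points $x\in\mathcal I$ with
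\begin{equation}\label{shifted}
\frac1{T^n}\Big|\sum_{t\in B}\chi(F(x+at))\Big|\ge\tfrac18q^{-\delta}.
\end{equation}
The case $a=1$ proves the first assertion.

If $F$ is a form, then $F(x+at)=a^DF(a^{-1}x+t)$ in $\F_q$. So \eqref{shifted} says that $m=a^{-1}x$ satisfies \eqref{large}. To count distinct values of $m$, let $\mathcal E$ be the number of solutions of
\[ a'x\equiv ax'\pmod q,\qquad 1\le a,a'\le A,\quad x,x'\in\mathcal I. \]
Fix $a$ and $a'$. If $(u,u')$ is the difference of two solutions $(x_1,x_1')$ in the first coordinate, then $a'u\equiv au'\pmod q$. Since $2AL<q$, this is an equality of integers. Hence there are at most $1+L\gcd(a,a')/\max(a,a')$ solutions in the first coordinate. In every other coordinate, $x_i$ determines $x_i'$. Thus
\[
\mathcal E\le L^{n-1}\sum_{a,a'\le A}\Big(1+\frac{L\gcd(a,a')}{\max(a,a')}\Big)\ll AL^n\log q.
\]
At least $\frac18q^{-\delta}AL^n$ pairs $(a,x)$ satisfy \eqref{shifted}. By the Cauchy--Schwarz inequality they give
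\[ \gg\frac{(q^{-\delta}AL^n)^2}{\mathcal E}\gg\frac{q^{(n+1)\beta-\eta-(n+4)\delta}}{\log q} \]
distinct values of $m$.
\end{proof}

\section{Conclusion of the Burgess argument}\label{sec_conclude}

In each proof we may assume that $q$ is large, since the statements are trivial for bounded $q$.

\subsection{Proof of Theorem \ref{thm_family} and Corollary \ref{cor_threshold}}

Choose
\begin{equation}\label{parameters}
\eta=\frac{\min(\ep,\beta)}4,\qquad \ell=\Big\lceil\frac1{2\eta}\Big\rceil,\qquad r=\ell(s+n+1),\qquad \delta=\frac\eta{2r+n+4}.
\end{equation}
Let $B$ be the cube of Lemma \ref{lemma_burgess}; its side is at least $q^{1/(2\ell)}$. Let $Y\subset\Pcal$ be the closure of the image of the map
\[ Z\times\Abb^n\to\Pcal,\qquad (F,m)\mapsto F(m+\cdot). \]
It has dimension at most $s+n$ and bounded complexity.

This map is injective on the $\F_q$-points $(F,m)$ with $F$ nondegenerate. Indeed, the terms of top degree determine the class of $F$, and Lemma \ref{lemma_translate} then determines $m$. Also, $F(m+\cdot)$ lies in $\Ucal_\Delta$ if $F$ is $\Delta$-free.

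Let $\mathcal N$ be the number of forms counted in (a). Lemma \ref{lemma_burgess} and Theorem \ref{thm_moment}(a) give
\[
\mathcal N\cdot\frac{q^{(n+1)\beta-\eta-(n+4)\delta}}{\log q}\cdot q^{-2r\delta}\ll\sum_{f\in(Y\cap\,\Ucal_\Delta)(\F_q)}\Acal_B(f,\chi)^{2r}\ll q^{(s+n)/2}.
\]
By \eqref{parameters}, $\mathcal N\ll q^{(s+n)/2-(n+1)\beta+2\eta}\log q$, which proves (a).

For (b), the same argument with Theorem \ref{thm_moment}(b) counts the pairs with $\chi^{D!}\ne1$. There are at most $D!$ other characters, all of order at most $D!$, and we apply (a) to each non-principal one.

Corollary \ref{cor_threshold} follows from (a). Its hypothesis says that $\gamma=(n+1)\beta-(n-s)/2$ is positive. We take $\ep=\gamma/2$ and divide by $q^s$. We may then decrease $\delta$ so that $\delta\le\gamma/2$, since this only shrinks the exceptional set. \qed

\subsection{Proof of Theorem \ref{thm_char}}

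Use the parameters \eqref{parameters} with $s=0$. Let $Y$ be the closure of the set of translates of $F$, so that $\dim Y\le n$. The translates are distinct by Lemma \ref{lemma_translate}. Hence Theorem \ref{thm_moment}(b) shows that $O(q^{(n+1)/2+2r\delta})$ pairs $(\chi,m)$ with $\chi^{D!}\ne1$ satisfy \eqref{large}. Dividing by the two lower bounds in Lemma \ref{lemma_burgess} gives the two asserted estimates. Both exponents are positive, so the $O(1)$ characters with $\chi^{D!}=1$ are absorbed. \qed

\subsection{Proof of Theorem \ref{thm_orbit}}

Write $F=G^\Delta h$, where $h$ is a nondegenerate $\Delta$-free form. Let $Z$ be the closure of the orbit of $h$, and let $s=\dim Z$. Apply Theorem \ref{thm_family}(a) with $\beta=\ep=\kappa$. Since $s\le n^2-1$, we may use an exponent $\delta_0\le\kappa$ that depends only on $n$ and $\kappa$. By Lemma \ref{lemma_orbit}, the set of $g$ for which $(h\circ g,\chi)$ is $(\kappa,\delta_0)$-exceptional has density
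\[ \ll q^{-s}\cdot q^{(s+n)/2-n\kappa}\le q^{-(n-2)/2-n\kappa}. \]

Let $g$ lie outside this set. We have $\chi(F(gx))=\chi(h(gx))$ unless $G(gx)=0$. In a box with $H_{\min}\ge q^\kappa$, each coordinate takes a given value modulo $q$ with frequency at most $H_{\min}^{-1}+q^{-1}\le2q^{-\kappa}$. By induction on the number of variables, $G\circ g$ therefore vanishes on a proportion at most $2Dq^{-\kappa}$ of the box. Hence
\[ |S_\chi(F\circ g;\Nbf,\Hbf)|\le\|\Hbf\|(q^{-\delta_0}+2Dq^{-\kappa}). \]
This gives \eqref{main_bound} with $\delta=\delta_0/2$.

For the simultaneous statement, apply what we have just proved to each of the $O_D(1)$ relevant characters of order at most $D$. If $\ord\chi>D$, then $F$ is $(\ord\chi)$-free, and admissibility means that $F$ itself is nondegenerate. For these characters we apply Theorem \ref{thm_family}(b) to the orbit of $F$. This costs one further factor $q^{1/2}$ in the density. \qed

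\section{Appendix: sharpness of the moment bound}

The exponent $s/2$ in Theorem \ref{thm_moment}(a) is best possible over general finite fields. Let $q=p^2$, with $p$ a large prime. The quadratic character $\chi$ of $k=\F_q$ is trivial on $\F_p^\times$. Take $B=\F_p^n$, and let $Y\subset\Pcal$ be a linear subspace of dimension $s$, defined over $\F_p$, that meets $\Ucal_2$. Then $(Y\cap\Ucal_2)(\F_p)$ has $\gg p^s=q^{s/2}$ elements $f$, and each satisfies $\Acal_B(f,\chi)\ge1-D/p$.

A smaller exponent over prime fields would therefore require an argument that distinguishes them from fields of square order.

\end{document}
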